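# A Biorthogonal Soundness Proof for Asynchronous Probabilistic Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asynchronous couplings let a relational proof pair random choices that two programs make at different times. The separation logic Clutch supports them through presampling tapes, and its main theorem says that derivable refinements are contextual refinements. The published proof passes through a coupling modality, a weakest precondition, a specification resource, left-partial couplings, and an adequacy theorem.

In this paper, we prove the theorem without these layers. We interpret the refinement judgment by closing one inequality between termination probabilities under evaluation contexts. The definition is not recursive, adequacy amounts to choosing empty contexts, and all execution and coupling rules come from one averaging lemma. The same lemma gives a short proof for derivations that unfold the original definition of the judgment.

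## 1 Introduction

A coupling proof compares two randomized programs by pairing their random choices. In logics such as pRHL [2], two choices can be paired only when both programs are about to make them. This is too rigid for many equivalences. One program may flip a coin at once and return a closure holding the result, while the other flips on the first call and caches the result.

Gregersen et al. [6] lift this restriction in Clutch, a logic built on Iris [8] for a language with higher-order state and impredicative polymorphism. A proof may append a random number to a *tape*, pair it with a choice of the other program, and let the program read it later. Their main theorem says that the resulting refinement judgment implies contextual refinement.

Their proof has several layers. A least fixpoint with six cases records couplings. It sits inside a guarded fixpoint that defines a weakest precondition. An invariant ties that precondition to a ghost copy of the right-hand program, which may run ahead. A nested induction then assembles the recorded couplings into left-partial couplings of whole executions. Later logics [7, 9] generalize this architecture and keep a weakest precondition with a separate adequacy theorem.

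In this paper we replace these layers by a direct definition, adapting the biorthogonal construction of Bizjak and Birkedal [3] to ghost state and tapes. In summary, we provide:

- A model of the Clutch refinement logic with no weakest precondition, no coupling modality, and no ghost copy of the right-hand expression.
- One rule from which all synchronous, asynchronous, and one-sided execution rules follow.
- A complete soundness proof that never composes couplings. It also covers arbitrary Iris proofs about the original model.

We use standard facts about Iris, listed in §4.1, and no lemma of [6].

## 2 Key Ideas

We prove the soundness theorem in its general form, for open terms.

**Theorem 2.1 (Soundness).** *Suppose that $\Delta\mid\Gamma\vDash e_1\precsim e_2:\tau$ is derivable in Clutch for every interpretation $\Delta$ of the type variables in $\Theta$. Then $\Theta\mid\Gamma\vdash e_1\precsim_{\mathrm{ctx}}e_2:\tau$.*

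"Derivable" has two readings, and we prove both.

- **By rules.** The derivation uses Iris, the interpretation of types, and the rules of the refinement logic. This is proved in §§3–5.
- **By unfolding.** The judgment abbreviates the particular Iris proposition defined in [6], and any Iris proof of it is allowed. This needs two further lemmas, given in §6.

*An inequality as the goal.* Let $T_n$ be the probability of terminating within $n$ steps, and let $T$ be its limit. The goal of every proof will be the proposition that $T_n(\rho)\le T(\rho')$ for all $n$ below the current step-index. This proposition does not depend on resources. Each outcome of a random choice may therefore use all the available ghost state and update it in its own way. What remains of each outcome is an inequality between real numbers, and these can be averaged.

*Moves.* Taking a step, presampling, and doing nothing all preserve $T$ in expectation. We call them *moves*. Each execution rule pairs one move on the left with one on the right. The original model records these pairs and processes the record in its adequacy proof. We take the average as soon as a rule is applied, so nothing needs to be recorded.

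## 3 Preliminaries and the Language

The language is that of [6]. It is a call-by-value calculus with recursive functions, products, sums, general references, and iso-recursive, universal and existential types. Terms carry no types. The forms $\Lambda e$, $\mathsf{fold}\,v$ and $\mathsf{pack}\,v$ are values, and $e\,\_$ is type application. The base types $\mathsf{unit},\mathsf{bool},\mathsf{nat},\mathsf{int}$ have total primitive operators. We also allow equality tests on references and the inclusion of $\mathsf{nat}$ in $\mathsf{int}$.

A state $\sigma$ consists of a heap and a finite map from labels $\iota$ to tapes. A tape $(N,t)$ is a bound $N$ with a finite list $t$ of numbers in $\{0,\dots,N\}$.

- $\mathsf{tape}(N)$ allocates an empty tape $(N,\epsilon)$. The fresh label depends only on the set of allocated labels.
- $\mathsf{rand}(N)$, short for $\mathsf{rand}(N,())$, returns a uniform element of $\{0,\dots,N\}$.
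- $\mathsf{rand}(N,\iota)$ removes and returns $k$ if $\sigma(\iota)=(N,k\cdot t)$. If the tape $\iota$ is empty or has another bound, it acts as $\mathsf{rand}(N)$.

No other reduction reads or changes a tape.

For a reducible configuration $\rho=(e,\sigma)$, the successors form a finitely supported probability distribution $\mathrm{step}(\rho)$. For other configurations, $\mathrm{step}(\rho)=0$. For an evaluation context $K$, write $K[\rho]=(K[e],\sigma)$. If $e$ is not a value, then neither is $K[e]$, and $\mathrm{step}(K[\rho])$ is the image of $\mathrm{step}(\rho)$ under $K$.

Set $T_n(v,\sigma)=1$ for values. For other configurations, set
$$T_0(\rho)=0,\qquad T_{n+1}(\rho)=\sum_x\mathrm{step}(\rho)(x)\,T_n(x).$$
The termination probability is the increasing limit $T=\lim_n T_n$.

Typing is standard. In addition, $\mathsf{tape}(e):\mathsf{tape}$ when $e:\mathsf{nat}$, and $\mathsf{rand}(e,e'):\mathsf{nat}$ when $e:\mathsf{nat}$ and $e'$ has type $\mathsf{unit}$ or $\mathsf{tape}$. As usual, a program context $C$ is typed by the same rules, with an axiom $\Theta\mid\Gamma\vdash[\cdot]:\tau$ for its hole. Contextual refinement $\Theta\mid\Gamma\vdash e_1\precsim_{\mathrm{ctx}}e_2:\tau$ means that
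$$T(C[e_1],\sigma)\le T(C[e_2],\sigma)$$
for every such $C$ typed in the empty environment and every $\sigma$.

**Definition 3.1 (Move).** A *move* of $\rho=(e,\sigma)$ is one of the following distributions.

- *Idle*, of length 0: the point mass at $\rho$.
- *Presample*, of length 0: for a label with $\sigma(\iota)=(N,t)$, the law of $\rho\cdot k$ for uniform $k\le N$. Here $\rho\cdot k$ is $\rho$ with $k$ appended to the tape $\iota$.
- *Step*, of length 1: $\mathrm{step}(\rho)$, provided $\rho$ is reducible.

We write $(\rho,\rho')\leadsto_p R$ if there is a random pair $(X,X')$ with values in $R$ such that the law of $X$ is a move of $\rho$ of length $p$, and the law of $X'$ is a move of $\rho'$ of either length.

The image under $K$ of a move of $\rho$ is a move of $K[\rho]$ of the same kind.

**Lemma 3.2 (Averaging).** *If the law of $X$ is a move of $\rho$ of length $p$, then $T_{n+p}(\rho)=\mathbb E\,T_n(X)$ and $T(\rho)=\mathbb E\,T(X)$.*

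*Proof.* The second identity is the limit of the first. The first holds by definition for idling and stepping. For presampling, we show $T_n(\rho)=\mathbb E_k\,T_n(\rho\cdot k)$ by induction on $n$, for all $\rho$ in which $\iota$ has bound $N$. The claim is immediate if the expression is a value or $n=0$. Otherwise, let $n=m+1$.

Suppose the expression is $K[\mathsf{rand}(N,\iota)]$ and the tape $\iota$ is empty. Then $\rho\cdot k$ steps to $(K[k],\sigma)$, while $\rho$ steps to $(K[k],\sigma)$ for uniform $k$. Both sides equal $\mathbb E_k\,T_m(K[k],\sigma)$.

In every other case, the next reduction does not read the appended number. Thus $\mathrm{step}(\rho\cdot k)$ is the image of $\mathrm{step}(\rho)$ under $x\mapsto x\cdot k$, and $\iota$ still has bound $N$ in each successor. By induction,
$$\mathbb E_k\,T_{m+1}(\rho\cdot k)=\sum_x\mathrm{step}(\rho)(x)\,\mathbb E_k\,T_m(x\cdot k)=\sum_x\mathrm{step}(\rho)(x)\,T_m(x)=T_{m+1}(\rho).\qquad\square$$

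## 4 The Clutch Refinement Logic

### 4.1 The ambient logic

We use Iris as presented in [8], with its standard libraries [11]. Besides the usual laws of the connectives, Löb induction, and fixpoints, we need the following facts.

*Step-indices.* Propositions are predicates on a step-index $m$ and a resource, and entailment is inclusion. The proposition $\triangleright^k\ulcorner\varphi\urcorner$ holds exactly when $m<k$ or $\varphi$ is true. We have $\Diamond P=P\lor\triangleright\mathsf{False}$. If $P$ does not depend on the resource, the basic update can be eliminated: $\dot\Rrightarrow P\vdash P$.

*Invariants.* Let $W_F$ be world satisfaction together with the tokens that enable the invariant names in $F$. Then $W_\top$ splits into $W_F$ and the tokens outside $F$. Fancy updates are defined by
$$\Rrightarrow^{F,F'}P\;=\;W_F\mathbin{-\!*}\dot\Rrightarrow\Diamond(W_{F'}*P),$$
and $\Rrightarrow^F$ abbreviates $\Rrightarrow^{F,F}$. An update turns $\triangleright P$ into a persistent invariant $\mathsf{Inv}^{\mathcal N}(P)$. For $\mathcal N\subseteq F$, an update from $F$ to $F\setminus\mathcal N$ opens it and yields $\triangleright P$. The reverse update closes it in exchange for $\triangleright P$. Under an update, a later can be removed from a timeless proposition.

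*Non-atomic invariants.* These use tokens $\mathsf{Tok}(E)$. An update turns $\triangleright P$ into $\mathsf{NaInv}^{\mathcal N}(P)$. For $\mathcal N\subseteq E$,
$$\mathsf{NaInv}^{\mathcal N}(P)*\mathsf{Tok}(E)\vdash\;\Rrightarrow^\top\big(\triangleright P*\mathsf{Tok}(E\setminus\mathcal N)*\mathsf{Close}^{\mathcal N}_E(P)\big),$$
where $\mathsf{Close}^{\mathcal N}_E(P)$ is $\triangleright P*\mathsf{Tok}(E\setminus\mathcal N)\mathbin{-\!*}\;\Rrightarrow^\top\mathsf{Tok}(E)$.

*Ghost maps.* The assertion $S(\sigma)$ is the authoritative copy of the left state. Its fragments $\ell\mapsto v$ and $\iota\hookrightarrow(N,t)$ are exclusive and timeless. A fragment agrees with $\sigma$ and can be updated together with $S(\sigma)$. Adding a fresh key creates a fragment. The right state has $S'(\sigma')$, $\mapsto_s$ and $\hookrightarrow_s$. Write $\mathsf{St}(\sigma,\sigma')=S(\sigma)*S'(\sigma')$.

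A basic update allocates $W_\top*\mathsf{Tok}(\top)*\mathsf{St}(\sigma,\sigma')$ under fresh ghost names. As usual, derivations are generic in these names.

### 4.2 Refinement judgments

Let $A,B$ range over persistent relations on values. We write the judgment as $e\precsim_E e':A$ and omit $E$ when it is $\top$. The notation $\Delta\vDash_E e\precsim e':\tau$ of [6] is the case $A=[\![\tau]\!]_\Delta$.

Types are interpreted as in [6]. A variable $\alpha$ denotes $\Delta(\alpha)$. Base types relate equal constants of that type. Products and sums are related componentwise. The other clauses are:
$$\begin{aligned}
[\![\tau\to\tau']\!]_\Delta(v,v')&=\Box\,\forall w,w'.\ [\![\tau]\!]_\Delta(w,w')\mathbin{-\!*}v\,w\precsim v'\,w':[\![\tau']\!]_\Delta\\
[\![\forall\alpha.\tau]\!]_\Delta(v,v')&=\Box\,\forall A.\ v\,\_\precsim v'\,\_:[\![\tau]\!]_{\Delta,\alpha\mapsto A}\\
[\![\exists\alpha.\tau]\!]_\Delta(\mathsf{pack}\,w,\mathsf{pack}\,w')&=\exists A.\ [\![\tau]\!]_{\Delta,\alpha\mapsto A}(w,w')\\
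[\![\mu\alpha.\tau]\!]_\Delta(\mathsf{fold}\,w,\mathsf{fold}\,w')&=\triangleright[\![\tau]\!]_{\Delta,\alpha\mapsto[\![\mu\alpha.\tau]\!]_\Delta}(w,w')\\
[\![\mathsf{ref}\,\tau]\!]_\Delta(\ell,\ell')&=\mathsf{Inv}^{\mathcal N.\ell.\ell'}\big(\exists w,w'.\ \ell\mapsto w*\ell'\mapsto_s w'*[\![\tau]\!]_\Delta(w,w')\big)\\
[\![\mathsf{tape}]\!]_\Delta(\iota,\iota')&=\exists M.\ \mathsf{Inv}^{\mathcal N.\iota.\iota'}\big(\iota\hookrightarrow(M,\epsilon)*\iota'\hookrightarrow_s(M,\epsilon)\big).
\end{aligned}$$
In the last four clauses, values of other shapes are unrelated. The $\mu$ clause is a guarded fixpoint. By induction on $\tau$, the interpretation depends only on the free variables of $\tau$, and
$$[\![\tau[\tau'/\alpha]]\!]_\Delta=[\![\tau]\!]_{\Delta,\alpha\mapsto[\![\tau']\!]_\Delta}.\tag{1}$$
The open judgment $\Delta\mid\Gamma\vDash e\precsim e':\tau$ asserts $e\gamma\precsim e'\gamma':[\![\tau]\!]_\Delta$ for all substitutions $\gamma,\gamma'$ that are pointwise related at $\Gamma$.

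*Structural rules.* Abbreviate $e\precsim_E e':A$ by $J_E$.

- **(ret)** $A(v,v')\vdash v\precsim v':A$.
- **(bind)** $J_E*\big(\forall v,v'.\ A(v,v')\mathbin{-\!*}K[v]\precsim K'[v']:B\big)\vdash K[e]\precsim_E K'[e']:B$.
- **(upd)** $\Rrightarrow^\top J_E\vdash J_E$.
- **(alloc)** $\triangleright P*\big(\mathsf{NaInv}^{\mathcal N}(P)\mathbin{-\!*}J_E\big)\vdash J_E$.
- **(open)** $\mathsf{NaInv}^{\mathcal N}(P)*\big(\triangleright P*\mathsf{Close}^{\mathcal N}_E(P)\mathbin{-\!*}J_{E\setminus\mathcal N}\big)\vdash J_E$, for $\mathcal N\subseteq E$.
- **(close)** $\triangleright P*\mathsf{Close}^{\mathcal N}_E(P)*J_E\vdash J_{E\setminus\mathcal N}$.

The rule rel-rec of [6], with the result type in its premise, is (ret) at a function type. The rule rel-pack is (bind) followed by (ret).

*Execution rules.* These are generated by the following actions. In rows 7–9, $x$ ranges over $\{0,\dots,N\}$. In rows 2 and 5 it is the new name, and elsewhere it is unused.

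| | Expression $r$ | Requires $P$ | Result $r_x$ | Returns $Q_x$ |
|---|---|---|---|---|
| 1 | a pure redex | True | its reduct | True |
| 2 | $\mathsf{ref}(v)$ | True | $x$ | $x\mapsto v$ |
| 3 | $!\ell$ | $\ell\mapsto v$ | $v$ | $\ell\mapsto v$ |
| 4 | $\ell\leftarrow w$ | $\ell\mapsto v$ | $()$ | $\ell\mapsto w$ |
| 5 | $\mathsf{tape}(N)$ | True | $x$ | $x\hookrightarrow(N,\epsilon)$ |
| 6 | $\mathsf{rand}(N,\iota)$ | $\iota\hookrightarrow(N,k\cdot t)$ | $k$ | $\iota\hookrightarrow(N,t)$ |
| 7 | $\mathsf{rand}(N)$ | True | $x$ | True |
| 8 | $\mathsf{rand}(N,\iota)$ | $\iota\hookrightarrow(N,\epsilon)$ | $x$ | $\iota\hookrightarrow(N,\epsilon)$ |
| 9 | any expression | $\iota\hookrightarrow(N,t)$ | $r$ | $\iota\hookrightarrow(N,t\cdot x)$ |

An action on the right uses $\mapsto_s$ and $\hookrightarrow_s$. Each of rows 1–8 gives the following rule and its mirror image:
$$P*\big(\forall x.\ Q_x\mathbin{-\!*}K[r_x]\precsim_E e':A\big)\vdash K[r]\precsim_E e':A.\tag{one}$$
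Any two of rows 7–9 with the same $N$, and any permutation $f$ of $\{0,\dots,N\}$, give
$$P*P'*\big(\forall x.\ Q_x*Q'_{f(x)}\mathbin{-\!*}K[r_x]\precsim_E K'[r'_{f(x)}]:A\big)\vdash K[r]\precsim_E K'[r']:A.\tag{couple}$$

These schemes include all the execution rules of the refinement logic. The synchronous coupling rule is the pair of rows $(7,7)$. The asynchronous rules are $(9,7)$, $(7,9)$ and $(9,9)$. The tape erasure rules follow from $(7,8)$ and $(8,7)$. Several rules in [6] require the left expression to be a non-value; we do not need that condition.

## 5 Model of Clutch

### 5.1 The observation

Define
$$\mathsf{le}(\rho,\rho')\;=\;\forall n.\ \triangleright^{n+1}\ulcorner T_n(\rho)\le T(\rho')\urcorner.$$
At step-index $m$, whatever the resource, this says that $T_n(\rho)\le T(\rho')$ for all $n<m$. In particular, it holds if $T(\rho')=1$.

**Lemma 5.1.** *Let $p\in\{0,1\}$.*

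1. *If $\vdash\mathsf{le}(\rho,\rho')$, then $T_n(\rho)\le T(\rho')$ for all $n$, and so $T(\rho)\le T(\rho')$.*
2. *When proving $\triangleright^p\mathsf{le}(\rho,\rho')$, one may run basic updates. One may also exchange $W_F*\Rrightarrow^{F,F'}P$ for $W_{F'}*P$.*
3. *If $(\rho,\rho')\leadsto_p R$, then $\big(\forall(x,x')\in R.\ \triangleright^p\mathsf{le}(x,x')\big)\vdash\mathsf{le}(\rho,\rho')$.*

*Proof.* For (1), use the step-index $n+1$.

For (2), the goal $Q$ is independent of the resource and holds at index 0. Hence $\dot\Rrightarrow\Diamond Q\vdash Q$. Now unfold the fancy update.

For (3), fix an index $m$ and $n<m$. If $n<p$, then $n=0$ and $\rho$ is reducible, so $T_n(\rho)=0$. Otherwise the premise gives $T_{n-p}(x)\le T(x')$ on $R$. By Lemma 3.2,
$$T_n(\rho)=\mathbb E\,T_{n-p}(X)\le\mathbb E\,T(X')=T(\rho').\qquad\square$$

### 5.2 Refinement logic

The following two definitions are the whole interpretation of the judgment:
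$$\begin{aligned}
\mathcal O(e,e')&=\forall\sigma,\sigma'.\ W_\top*\mathsf{St}(\sigma,\sigma')\mathbin{-\!*}\mathsf{le}((e,\sigma),(e',\sigma')),\\[2pt]
e\precsim_E e':A&=\forall K,K'.\ \big(\forall v,v'.\ A(v,v')*\mathsf{Tok}(\top)\mathbin{-\!*}\mathcal O(K[v],K'[v'])\big)\\
&\qquad\qquad\mathbin{-\!*}\mathsf{Tok}(E)\mathbin{-\!*}\mathcal O(K[e],K'[e']).
\end{aligned}$$
We call the parenthesized premise the *continuation*.

**Lemma 5.2 (Move rule).** *For any mask $F$, the judgment $e\precsim_E e':A$ follows from*
$$\begin{aligned}
&\forall\sigma,\sigma'.\ \mathsf{St}(\sigma,\sigma')\mathbin{-\!*}\;\Rrightarrow^{F,\emptyset}\exists p,R.\ \ulcorner((e,\sigma),(e',\sigma'))\leadsto_p R\urcorner\;*\\
&\qquad\forall((d,s),(d',s'))\in R.\ \triangleright^p\Rrightarrow^{\emptyset,F}\big(\mathsf{St}(s,s')*d\precsim_E d':A\big).
\end{aligned}$$

*Proof.* Introduce $K,K'$, the continuation, $\mathsf{Tok}(E)$, $W_\top$ and $\mathsf{St}(\sigma,\sigma')$. Split $W_F$ off $W_\top$, and run the first update by Lemma 5.1(2). This gives $p$ and $R$.

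Plug the two moves into $K$ and $K'$. By Lemma 5.1(3), it suffices to prove
$$\triangleright^p\mathsf{le}((K[d],s),(K'[d'],s'))$$
for each pair in $R$, with all our resources available for each pair. Remove $\triangleright^p$ from the goal and the premise, run the second update, and reassemble $W_\top$. Then apply $d\precsim_E d':A$ to $K,K'$, the continuation, $\mathsf{Tok}(E)$, and $W_\top*\mathsf{St}(s,s')$. $\square$

**Proposition 5.3.** *All rules of §4.2 hold in this model.*

*Proof.* For (ret), apply the continuation.

For (bind), let $K_0,K_0'$ be the outer contexts. Use the first premise with $K_0\circ K$ and $K_0'\circ K'$. Its continuation is supplied by the second premise, applied to $K_0,K_0'$ and the given continuation.

Lemma 5.1(2) gives
$$\big(\mathsf{Tok}(E)\mathbin{-\!*}\;\Rrightarrow^\top(\mathsf{Tok}(E')*J_{E'})\big)\vdash J_E.$$
Rule (upd) is the case $E'=E$. Rules (alloc), (open) and (close) follow by using the corresponding update for non-atomic invariants from §4.1.

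For the execution rules, use Lemma 5.2 with $F=\emptyset$. In each row, agreement between $P$ and $S(\sigma)$ shows that the action is a move of $(K[r],\sigma)$. It is a step in rows 1–8 and a presample in row 9. For each outcome $(K[r_x],\sigma_x)$, the ghost map rules give
$$S(\sigma)*P\vdash\dot\Rrightarrow\big(S(\sigma_x)*Q_x\big).$$
The same holds on the right. For (one), pair the action with an idle move. For (couple), pair outcome $x$ with outcome $f(x)$ for uniform $x$. Both marginals are correct because $f$ is a permutation. The premise of the rule then supplies the required judgment. $\square$

### 5.3 Soundness

Let $F_0=\top\setminus\mathcal N.\mathsf{spec}$, where $\mathcal N.\mathsf{spec}$ is a namespace disjoint from those in the type interpretation. Call **(sync)** the case of Lemma 5.2 in which $E=\top$, $F=F_0$, $e$ is not a value, and both moves are steps. It implies
$$\triangleright(d\precsim d':A)\vdash e\precsim e':A\qquad\text{if $e,e'$ take pure steps to $d,d'$.}\tag{2}$$

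**Lemma 5.4 (Congruence).** *Consider any interpretation of the judgment satisfying (ret), (bind) and (sync). Suppose $\Delta\mid\Gamma\vDash e_1\precsim e_2:\tau$ holds for every $\Delta$ on $\Theta$. If $\Theta'\mid\Gamma'\vdash D:\tau'$ is derivable with the extra axiom $\Theta\mid\Gamma\vdash[\cdot]:\tau$, then*
$$\Delta'\mid\Gamma'\vDash D[e_1]\precsim D[e_2]:\tau'$$
*holds for every $\Delta'$ on $\Theta'$.*

Here $D$ need not contain a hole, so the lemma includes the fundamental theorem of logical relations.

*Proof.* We use induction on the typing derivation. Fix related substitutions. Their relatedness and the induction hypotheses are persistent.

The hole is handled by the assumption, and variables and constants by (ret). The inclusion of $\mathsf{nat}$ in $\mathsf{int}$ follows from (bind) with empty contexts and (ret). In the other cases, first apply (bind) and the induction hypothesis to each subterm in evaluation position, in evaluation order. We may then assume that these subterms are related values.

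*Constructors.* Pairs, injections, folds and packs follow from (ret), using (1) for the last two.

*Applications.* Use the clause for function types or universal types. For the latter, instantiate $A$ with the interpretation of the type argument and use (1).

*Pure eliminations.* For projections, conditionals, matches, unpacking, unfolding and base operators, related arguments make both sides take matching pure steps. Apply (2). Projections and operators finish by (ret). Unfolding does too, by (1), since the later in (2) removes the later in the $\mu$ clause. Conditionals and matches finish by the induction hypothesis for the selected branch. For unpacking, use the induction hypothesis for the body, extending $\Delta'$ by the witness relation. The environment and result type do not mention the new type variable.

*Abstractions.* For recursive functions, use (ret) and prove that the two closures are related by Löb induction. Given related arguments, apply (2), which makes the Löb hypothesis available. Then use the induction hypothesis for the body, extending the substitutions by the closures and the arguments. For $\Lambda$, use (ret), fix $A$, apply (2), and use the induction hypothesis with $\alpha\mapsto A$.

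*Allocation.* For $\mathsf{ref}$ and $\mathsf{tape}$, apply (sync) to the two deterministic steps. Extend both ghost maps and put the new fragments in the required invariant. The stored values are related, or the two tapes are empty with the same bound. Finish by (ret).

*Loads and stores.* Apply (sync) and open the reference invariant in its first update. By timelessness we obtain $\ell\mapsto w$, $\ell'\mapsto_s w'$, and the relatedness of $w,w'$ under a later. The fragments determine both steps, and the later in (sync) removes that later. For a store, update both fragments to the new related values. Close the invariant and use (ret).

*Sampling.* The two bounds are the same number $N$. Apply (sync). If the second arguments are labels, open their invariant to learn that both tapes are empty. In either case, both sides return a uniform $k\le N$ and leave their states unchanged. Pair equal outcomes, close the invariant if it was opened, and use (ret).

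*Reference equality.* If the two tests have the same result, use (2) and (ret). Otherwise, the two related pairs of locations agree in exactly one component. Their invariants have disjoint namespaces. Opening both in (sync) yields two fragments for one location, a contradiction. $\square$

*Proof of Theorem 2.1, by rules.* By Proposition 5.3, the hypothesis holds in our model. Fix a well-typed closing context $C$ and a state $\sigma$. Lemma 5.4 gives $C[e_1]\precsim C[e_2]:A$ for some $A$.

Allocate $W_\top*\mathsf{Tok}(\top)*\mathsf{St}(\sigma,\sigma)$, and take both evaluation contexts to be empty. The continuation holds because $T(v',\sigma')=1$ for every value $v'$. We obtain $\mathsf{le}((C[e_1],\sigma),(C[e_2],\sigma))$ under a basic update. Lemma 5.1(2) removes the update, and Lemma 5.1(1) gives $T(C[e_1],\sigma)\le T(C[e_2],\sigma)$. $\square$

## 6 Derivations in the Original Model

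A derivation might unfold the judgment of [6] and use its weakest precondition directly. To cover this case, we need only the three rules used in Lemma 5.4 and an implication from the weakest precondition to $\mathsf{le}$.

### 6.1 Definitions

There are two ghost variables, one with halves $G(\rho'),G^\circ(\rho')$ and one with halves $\mathsf{spec}(e'),\mathsf{spec}^\bullet(e')$. The halves are timeless, agree with each other, and can be updated together. Write $\rho'\to^k\rho''$ if running $\rho'$ for $k$ steps, stopping at values, reaches $\rho''$ with probability one. The invariant $\mathsf{specCtx}$, named $\mathcal N.\mathsf{spec}$, contains
$$\exists\rho',e',\sigma',k.\ G^\circ(\rho')*\mathsf{spec}^\bullet(e')*S'(\sigma')*\ulcorner\rho'\to^k(e',\sigma')\urcorner.$$

In our notation, the coupling modality is the least fixpoint of
$$\mathsf{EC}_Z(\rho,\rho')=\exists p,R.\ \ulcorner(\rho,\rho')\leadsto_p R\urcorner*\forall(x,x')\in R.\ \Rrightarrow^\emptyset\begin{cases}Z(x,x')&p=1,\\ \mathsf{EC}_Z(x,x')&p=0,\end{cases}$$
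where the pair of moves is restricted to six kinds. These are a left step with any right move, (idle, step), (presample, step), and (presample, presample). They are the six cases of [6]. In each case one side is known to have mass one, so any side that steps is reducible, as Definition 3.1 requires.

The weakest precondition is a guarded fixpoint. For values, $\mathsf{wp}\,v\,\{\Phi\}=\;\Rrightarrow^\top\Phi(v)$. Otherwise,
$$\begin{aligned}
\mathsf{wp}\,e\,\{\Phi\}&=\forall\sigma,\rho'.\ S(\sigma)*G(\rho')\mathbin{-\!*}\;\Rrightarrow^{\top,\emptyset}\mathsf{EC}_{Z_\Phi}((e,\sigma),\rho'),\\
Z_\Phi((d,s),x')&=\triangleright\Rrightarrow^{\emptyset,\top}\big(S(s)*G(x')*\mathsf{wp}\,d\,\{\Phi\}\big).
\end{aligned}$$
Throughout this section, $e\precsim_E e':A$ denotes the original judgment
$$\begin{aligned}
&\forall K'.\ \mathsf{specCtx}*\mathsf{spec}(K'[e'])*\mathsf{Tok}(E)\mathbin{-\!*}\\
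&\qquad\mathsf{wp}\,e\,\{v.\ \exists v'.\ \mathsf{spec}(K'[v'])*\mathsf{Tok}(\top)*A(v,v')\}.
\end{aligned}$$

### 6.2 Soundness

**Lemma 6.1.** *The original judgment satisfies (ret), (bind) and (sync).*

*Proof.* Rule (ret) is immediate. Rule (bind) follows by composing the right-hand contexts and using
$$\mathsf{wp}\,e\,\{\Phi\}*\big(\forall v.\ \Phi(v)\mathbin{-\!*}\mathsf{wp}\,K[v]\,\{\Psi\}\big)\vdash\mathsf{wp}\,K[e]\,\{\Psi\}.$$
We prove this by Löb induction. For a value, use that both clauses of $\mathsf{wp}$ absorb a leading $\Rrightarrow^\top$. For a non-value, the second premise and the Löb hypothesis turn $Z_\Phi(x,x')$ into $Z_\Psi(K[x],x')$. Induction on $\mathsf{EC}$ then turns $\mathsf{EC}_{Z_\Phi}(\rho,\rho')$ into $\mathsf{EC}_{Z_\Psi}(K[\rho],\rho')$, since plugging a move into $K$ preserves its kind.

For (sync), first observe that
$$\rho'\to^k\rho''\quad\text{implies}\quad\mathsf{EC}_Z(\rho,\rho'')\vdash\mathsf{EC}_Z(\rho,\rho').\tag{3}$$
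Indeed, if $k=0$ or $\rho'$ is a value configuration, then $\rho'=\rho''$. Otherwise, $\rho'$ is reducible and each successor $x'$ satisfies $x'\to^{k-1}\rho''$. Use (idle, step) and induction on $k$.

Now unfold the conclusion of (sync), obtaining $S(\sigma)$ and $G(\rho')$. Open $\mathsf{specCtx}$, which leaves the mask $F_0$. This gives $S'(\sigma')$ and, by agreement, $\rho'\to^k(K'[e'],\sigma')$. Run the first update of the premise. By (3), it suffices to prove the modality at $(K'[e'],\sigma')$.

Use the two steps supplied by the premise, with the right one plugged into $K'$. For each outcome, the premise gives $\mathsf{St}(s,s')$ and $d\precsim d':A$ after a later and an update. Set the ghost variables to $(K'[d'],s')$ and $K'[d']$, and close $\mathsf{specCtx}$ with $k=0$. Applying the judgment to $K'$ gives the weakest precondition required by $Z$. $\square$

**Lemma 6.2.** *If $\Phi(v)\vdash\exists v'.\ \mathsf{spec}(v')$ for every $v$, then*
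$$\mathsf{specCtx}\vdash\forall e,\sigma,\rho'.\ W_\top*S(\sigma)*G(\rho')*\mathsf{wp}\,e\,\{\Phi\}\mathbin{-\!*}\mathsf{le}((e,\sigma),\rho').$$

*Proof.* Use Löb induction, with the statement under $\Box$ so that the hypothesis is persistent. All updates are run by Lemma 5.1(2).

If $e$ is a value, run its update and open $\mathsf{specCtx}$. Agreement shows that $\rho'$ reaches a value with probability one. Thus $T(\rho')=1$ and the goal holds.

Otherwise, we obtain $W_\emptyset$ and $\mathsf{EC}_{Z_\Phi}((e,\sigma),\rho')$. We show by fixpoint induction that $\mathsf{EC}_{Z_\Phi}(x,x')$ implies $W_\emptyset\mathbin{-\!*}\mathsf{le}(x,x')$. By Lemma 5.1(3), it suffices to prove $\triangleright^p\mathsf{le}(y,y')$ for each $(y,y')\in R$. Run the update for that pair. If $p=0$, use the fixpoint induction hypothesis. If $p=1$, remove the later, run the update in $Z_\Phi$, and use the Löb hypothesis. $\square$

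*Proof of Theorem 2.1, by unfolding.* Lemmas 6.1 and 5.4 give $C[e_1]\precsim C[e_2]:A$ for every well-typed closing $C$. Allocate the resources of §5.3, the two ghost variables, and $\mathsf{specCtx}$, with $\rho'=(C[e_2],\sigma)$ and $k=0$. Take $K'$ to be empty. Lemma 6.2 and Lemma 5.1(1)–(2) give the result. $\square$

**Remark 6.3.** The intermediate adequacy theorem of [6] can also be recovered. Suppose the postcondition additionally gives a pure relation $\varphi(v,v')$. Fix a set $U$ of values. Let $T_n$ on the left count only results in $U$, and let $T$ on the right count only results in the image $\varphi(U)$. The averaging arguments are unchanged. The value case of Lemma 6.2 holds because $v\in U$ implies $v'\in\varphi(U)$. Hence $\mu_n(U)\le\mu'(\varphi(U))$, where $\mu_n$ and $\mu'$ are the $n$-step left and full right output distributions.

The support of $\mu_n$ is finite. Merge right-hand values that have the same $\varphi$-neighbours in that support. On a finite bipartite graph, these inequalities for all $U$ give a nonnegative edge weighting with left marginal $\mu_n$ and right marginal at most $\mu'$, by the supply–demand theorem [5]. Splitting the merged values proportionally gives the left-partial coupling.

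## 7 Related Work

*Probabilistic separation logics.* The language, tapes, rules, type interpretation, and Theorem 2.1 are due to Gregersen et al. [6]. The presampling case of Lemma 3.2 is a numerical form of their erasure lemma. Approxis [7] introduces a semantic notion of erasability and uses couplings defined by inequalities between expectations. These are close in spirit to our moves and to Lemma 5.1(3). It places them in two coupling connectives underlying a weakest precondition. Foxtrot [9] extends this line of work to concurrency with a more elaborate model. Both logics have rules beyond those considered here.

*Logical relations.* The closest earlier construction is that of Bizjak and Birkedal [3]. They compare stratified and full termination probabilities under related evaluation contexts, following the biorthogonal method of Pitts and Stark [10]. We take both the observation and the closure from them. Their model uses explicit step-indices and first-order state, and it has no tapes or program logic. Our contribution is to show that this observation, made into a resource-independent Iris proposition, validates the entire Clutch refinement logic. The case analysis in Lemma 5.4 is the standard one, as in ReLoC [4].

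*Continuations in separation logic.* Appel and Blazy [1] define Hoare triples by quantifying over safe continuations. Timany and Birkedal [12] use biorthogonality in Iris for control operators, with an observation defined through a weakest precondition. Eliminating updates in front of a resource-independent conclusion is a familiar step in Iris adequacy proofs. We put such a conclusion into the definition of the judgment itself.

## 8 Conclusion

We have derived the soundness of Clutch from an averaging identity, a non-recursive definition of refinement, and one induction on typing. Two further lemmas cover every Iris derivation in the original model. Our interpretation of the judgment does not assert that the left program avoids stuck states, a property that contextual refinement does not require. The proofs in this paper have not been mechanized.

## References

1. A. W. Appel and S. Blazy. Separation logic for small-step Cminor. TPHOLs, 2007.
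2. G. Barthe, B. Grégoire, and S. Zanella Béguelin. Formal certification of code-based cryptographic proofs. POPL, 2009.
3. A. Bizjak and L. Birkedal. Step-indexed logical relations for probability. FoSSaCS, 2015. arXiv:1501.02623.
4. D. Frumin, R. Krebbers, and L. Birkedal. ReLoC Reloaded: A mechanized relational logic for fine-grained concurrency and logical atomicity. *Logical Methods in Computer Science* 17(3), 2021.
5. D. Gale. A theorem on flows in networks. *Pacific Journal of Mathematics* 7, 1957.
6. S. O. Gregersen, A. Aguirre, P. G. Haselwarter, J. Tassarotti, and L. Birkedal. Asynchronous probabilistic couplings in higher-order separation logic. POPL, 2024. arXiv:2301.10061.
7. P. G. Haselwarter, K. H. Li, A. Aguirre, S. O. Gregersen, J. Tassarotti, and L. Birkedal. Approximate relational reasoning for higher-order probabilistic programs. POPL, 2025. arXiv:2407.14107.
8. R. Jung, R. Krebbers, J.-H. Jourdan, A. Bizjak, L. Birkedal, and D. Dreyer. Iris from the ground up. *Journal of Functional Programming* 28, e20, 2018.
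9. K. H. Li, A. Aguirre, J. Tassarotti, and L. Birkedal. Contextual refinement of higher-order concurrent probabilistic programs. PLDI, 2026. arXiv:2511.10135.
10. A. M. Pitts and I. Stark. Operational reasoning for functions with local state. In *Higher Order Operational Techniques in Semantics*, 1998.
11. The Iris Team. The Iris reference and library. https://iris-project.org.
12. A. Timany and L. Birkedal. Mechanized relational verification of concurrent programs with continuations. ICFP, 2019.
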